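\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\zz}{\mathscr{Z}}

\title{A short proof of the tail asymptotics for the total progeny\\ of a killed branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kill the particles of a one-dimensional branching random walk when they go below zero. A\"{\i}d\'ekon, Hu and Zindy found the exact tail of the total progeny in the critical and subcritical cases. We give a short proof of their theorem, with the same constants and under weaker moment assumptions. It rests on the first-generation recursion and on classical random walk theory. It uses no spinal decomposition, no estimate on the maximum, and no known tail of a martingale limit.
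\end{abstract}

\section{Introduction}

Let $(V(u),u\in\mathcal T)$ be a discrete-time branching random walk on $\R$. Under $\P_x$ the ancestor $\varnothing$ sits at $x$, and each particle places its children around itself according to an independent copy of a point process $\mathscr L$. We write $\P=\P_0$, $|u|$ for the generation of $u$, and $[\varnothing,u]=\{u_0,\dots,u_{|u|}\}$ for its ancestral line. Let $\nu$ be the number of points of $\mathscr L$. We always suppose that $m:=\E[\nu]>1$, and that there is no $d>0$ for which $\mathscr L$ is almost surely carried by $d\mathbb Z$. Put
\[
\psi(t):=\log\E\Big[\sum_{|u|=1}e^{tV(u)}\Big].
\]
In the \emph{critical case}, $\psi(\varrho_*)=\psi'(\varrho_*)=0$ for some $\varrho_*>0$, and we set $\varrho_-=\varrho_+=\varrho_*$. In the \emph{subcritical case}, $\psi(\varrho_-)=\psi(\varrho_+)=0$ for some $0<\varrho_-<\varrho_+$. In both cases let $\kappa:=\varrho_+/\varrho_-$.

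Now remove every particle born in $(-\infty,0)$, together with its descendants. The set of living particles and the total progeny are
\[
\zz:=\{u\in\mathcal T:V(v)\ge0\text{ for all }v\in[\varnothing,u]\},\qquad Z:=\#\zz .
\]

Aldous \cite{Aldous} conjectured that $\E[Z]<\infty=\E[Z\log Z]$ in the critical case, and that $Z$ has a power tail in the subcritical case. For critical walks with i.i.d.\ displacements, Pemantle \cite{Pemantle} treated Bernoulli steps, Addario-Berry and Broutin \cite{ABB} proved the conjecture, and A\"{\i}d\'ekon \cite{Aid} found the order of the tail on regular trees. Maillard \cite{Maillard} obtained exact asymptotics for branching Brownian motion. The general problem was solved by A\"{\i}d\'ekon, Hu and Zindy \cite{AHZ}. Their proof combines a Yaglom theorem for the particles that reach a high level, moment estimates along a spine, and the known tails of the limits of the additive and derivative martingales. We know of no other proof. Profeta \cite{Profeta} recently adapted the approach of \cite{Aid,AHZ} to get two-sided bounds for spectrally negative branching L\'evy processes.

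Our aim is a short proof of the main theorem of \cite{AHZ}. We make one moment assumption:
\begin{equation}\label{moment}
\E[\Lambda^p]<\infty\quad\text{for some }p>\kappa,\qquad\text{where }\Lambda:=1+\sum_{|u|=1}\big(1+e^{\varrho_-V(u)}\big).
\end{equation}
Under $\Q$, let $S$ be the random walk from $0$ with step law $\Q[f(S_1)]=\E[\sum_{|u|=1}e^{\varrho_+V(u)}f(V(u))]$. With $\tau^*:=\inf\{j\ge1:S_j\ge0\}$, its renewal function is
\[
R(x):=\Q\Big[\sum_{0\le j<\tau^*}1_{\{S_j\ge-x\}}\Big],\qquad x\ge0 .
\]

\begin{theorem}[Tail of the total progeny]\label{main}
Assume \eqref{moment}, fix $x\ge0$ and let $n\to\infty$.
\begin{itemize}
\item[(i)] In the critical case,
\[
\P_x(Z>n)\sim c_{\rm crit}\,R(x)e^{\varrho_*x}\,\frac1{n(\log n)^2},\qquad c_{\rm crit}=\E[Z]\in[1,\infty).
\]
\item[(ii)] In the subcritical case, with $c_{\rm sub}\in(0,\infty)$ given by \eqref{csub},
\[
\P_x(Z>n)\sim c_{\rm sub}\,R(x)e^{\varrho_+x}\,n^{-\varrho_+/\varrho_-}.
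\]
\end{itemize}
\end{theorem}

\begin{remark}
This contains Theorem 1 of \cite{AHZ}. In the subcritical case, \eqref{moment} is one of the hypotheses made there. In the critical case those hypotheses give $r>1$ with $\E[\nu^r]<\infty$ and $\psi(r\varrho_*)<\infty$. Two applications of H\"older's inequality yield, for $1<p<r$,
\[
\E\Big[\Big(\sum_{|u|=1}e^{\varrho_*V(u)}\Big)^p\Big]\le\big(\E[\nu^{p(r-1)/(r-p)}]\big)^{1-p/r}e^{\psi(r\varrho_*)p/r},
\]
which is finite for $p$ close to $1$. The further assumptions of \cite{AHZ} that $\E[\nu^\alpha]<\infty$ for some $\alpha>2\kappa$, and that $\psi$ is finite to the left of $0$, are not needed.
\end{remark}

Let $\cL[b]$ be the set of particles of the walk without killing that are the first on their ancestral line to lie in $(-\infty,b)$. Thus $\cL[0]$ is the set of leaves, that is, of particles absorbed by the barrier. Theorem 2 of \cite{AHZ} is recovered in the following form.

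\begin{theorem}[Tail of the number of leaves]\label{leaves}
Assume \eqref{moment}. In both cases and for every $x\ge0$,
\[
\P_x(\#\cL[0]>n)\sim(m-1)^\kappa\,\P_x(Z>n),\qquad n\to\infty .
\]
\end{theorem}

The method is a version of the implicit renewal theory of Goldie \cite{Goldie}, which Jelenkovi\'c and Olvera-Cravioto \cite{JO} extended to trees; Lemma \ref{rest} is a variant of their moment inequalities. Treating the critical case as a Poisson equation for a centered walk, and passing to harmonic limits by compactness, goes back to Durrett and Liggett \cite{DL}. See Buraczewski and Kolesko \cite{BK} for an inhomogeneous equation, and Buraczewski, Iksanov and Mallein \cite{BIM} for the equation on a half-line. Those papers study one solution of a distributional fixed-point equation. Because of the barrier we have instead a different equation for each threshold $n$, with a source term that moves to infinity. What is added here is the control of that moving source, and the comparison of two thresholds that gives the critical tail.

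The paper is arranged as follows.
\begin{itemize}
\item Section \ref{s:heur} describes the idea.
\item Section \ref{s:leaves} deduces Theorem \ref{leaves} from Theorem \ref{main}.
\item Section \ref{s:rw} gathers the facts on random walks.
\item Section \ref{s:dec} sets up the equation common to both cases.
\item Sections \ref{s:crit} and \ref{s:sub} prove the two parts of Theorem \ref{main}.
\item Section \ref{s:tech} proves three lemmas stated in Section \ref{s:dec}.
\end{itemize}

From now on we replace $V$ by $\varrho_-V$, which does not change $Z$. So
\[
\varrho_-=1,\qquad\varrho_+=\kappa,\qquad\psi(1)=\psi(\kappa)=0,
\]
and $\psi$ is finite on $[0,p]$ by \eqref{moment}. The threshold $n\ge1$ is a real number. We write $y_+=\max(y,0)$, $\Q[X]$ for an expectation under $\Q$, and $\|X\|_r=(\E|X|^r)^{1/r}$ for every $r>0$. Constants $C$ may change from line to line and never depend on $n$.

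\section{Heuristics in the proof of Theorem \ref{main}}\label{s:heur}

This section is only a guide. A particle at height $x\ge0$ typically has a progeny of order
\begin{equation}\label{a}
a(x):=\begin{cases}e^x/(1+x)&\text{in the critical case,}\\ e^x&\text{in the subcritical case.}\end{cases}
\end{equation}
As in \cite{Aid,AHZ}, the relevant height $L$ is given by $a(L)=n$. Compare $(Z/n-t)_+$ with the sum of the same quantity over the subtrees of the children. Far below $L$ the two nearly agree, because a large progeny comes from a single child. Far above $L$ the mean difference is bounded. So $v(x)=e^{\kappa(L-x)}\E_x[(Z/n-t)_+]$ solves a linear equation for the walk $S$ killed below $0$, with a source concentrated around $L$. The renewal theorem gives the limit of $v(x)$, and this settles the subcritical case.

In the critical case that limit does not depend on $t$, so we subtract the equations for the thresholds $1$ and $t$. The two sources are asymptotically translates of each other by $\log t$. After a smoothing, the equation is a second-order differential equation. Its solution is nearly affine on $[0,L]$, and rises from $0$ to a constant times $\log t$. The slope, of order $1/L$, supplies one factor $1/\log n$. The other comes from $e^{-L}\sim1/(n\log n)$.

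\section{From the total progeny to the number of leaves: Proof of Theorem \ref{leaves}}\label{s:leaves}

Reveal the children of the living particles, one parent at a time. Let $\nu_i$ be the number of children, living or not, of the $i$th parent, and continue the sequence with independent copies of $\nu$ when no parent is left. The $\nu_i$ are i.i.d., each is independent of the earlier steps, and $Z$ is a stopping time of the exploration. It is finite by Lemma \ref{mean} below. Counting the revealed particles gives
\begin{equation}\label{explore}
Z+\#\cL[0]=1+\nu_1+\dots+\nu_Z .
\end{equation}

\begin{proof}[Proof of Theorem \ref{leaves}, given Theorem \ref{main}]
We may take $p\in(\kappa,2\kappa)$ in \eqref{moment}. The moment inequality for stopped centered walks \cite[Theorem 1.5.1]{Gut} states that
\[
\E_x\Big|\sum_{i\le Z}(\nu_i-m)\Big|^p\le C\,\E|\nu-m|^p\;\E_x\big[Z^{\max(1,p/2)}\big].
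\]
The right side is finite by Theorem \ref{main}. By \eqref{explore}, $\P_x(|\#\cL[0]-(m-1)Z|>\varepsilon n)=O(n^{-p})$ for each $\varepsilon>0$. Since $\P_x(Z>n)$ is regularly varying with index $-\kappa>-p$, the result follows.
\end{proof}

\section{One-dimensional random walks}\label{s:rw}

\subsection{Ladder heights}

For $\theta\in\{1,\kappa\}$, let $S$ be under $\Q^{(\theta)}_x$ the random walk from $x$ with step law $\E[\sum_{|u|=1}e^{\theta V(u)}\delta_{V(u)}]$. We omit the superscript when $\theta=\kappa$ and the subscript when $x=0$. The steps are nonarithmetic, have some exponential moments, and have mean $\psi'(\theta)$. By convexity, $\psi'(1)\le0\le\psi'(\kappa)$. Induction on $j$ gives the many-to-one formula: for $f\ge0$,
\begin{equation}\label{mto}
\E_x\Big[\sum_{|u|=j}f\big(V(u_0),\dots,V(u_j)\big)\Big]=e^{\theta x}\,\Q^{(\theta)}_x\big[e^{-\theta S_j}f(S_0,\dots,S_j)\big].
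\end{equation}
Put $\tau:=\inf\{j\ge0:S_j<0\}$ and $\Pi f(x):=\Q[f(x+S_1)]$.

Let $U_+^{(\theta)}$ be the renewal measure of the weak ascending ladder heights, and $U_-^{(\theta)}$ that of the absolute values of the strict descending ladder heights. Both include the term $\delta_0$. We use the following classical facts \cite[Chapters XI, XII and XVIII]{Feller}.
\begin{itemize}
\item These measures give uniformly bounded mass to intervals of length one.
\item Under $\Q^{(1)}$ the descending ladder height is proper and nonarithmetic, with finite absolute mean $\mu_-$. Under $\Q$ the same holds for the ascending ladder height, with mean $\mu_+$. The renewal theorem therefore applies to $U_-^{(1)}$ and to $U_+$.
\item By duality, $R(x)=U_-([0,x])$, and $U_+^{(\theta)}$ is the mean occupation measure of $(S_j)_{j<\tau}$ under $\Q^{(\theta)}$.
\end{itemize}
Cutting the path at its descending ladder epochs gives the usual formula for the Green function: for $x\ge0$ and $f\ge0$,
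\begin{equation}\label{green}
\Q^{(\theta)}_x\Big[\sum_{j<\tau}f(S_j)\Big]=\int_{[0,x]}U_-^{(\theta)}(dy)\int_{[0,\infty)}U_+^{(\theta)}(dz)\,f(x-y+z).
\end{equation}
We also use the Choquet--Deny theorem \cite[Section XI.9]{Feller}: a bounded continuous solution of $g=\Pi g$ on $\R$ is constant. By mollification, a bounded Borel solution is constant almost everywhere.

\subsection{Centered random walks}

In the critical case $\Q[S_1]=0$. Set $\gamma:=2/\Q[S_1^2]$ and
\[
\phi(y):=\begin{cases}\gamma\,\Q[(S_1-y)_+],&y\ge0,\\ \gamma\,\Q[(y-S_1)_+],&y<0,\end{cases}
\qquad\quad\bar f(x):=\int_\R f(x+y)\phi(y)\,dy .
\]

\begin{lemma}\label{smooth}
In the critical case, $\phi$ is a probability density and $\int(|y|+e^{-y})\phi(y)\,dy<\infty$. For every bounded Borel function $f$, the function $\bar f$ has a Lipschitz derivative and
\begin{equation}\label{ode}
\bar f''=\gamma\,(\Pi f-f)\qquad\text{almost everywhere.}
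\end{equation}
If moreover $e^xf(x)$ is nonnegative and nondecreasing, then $f\le C\bar f$, with $C$ independent of $f$.
\end{lemma}

\begin{proof}
Let $F$ be a second primitive of $f$. Take expectations in Taylor's formula
\[
F(x+S_1)-F(x)-S_1F'(x)=\int_0^{S_1}(S_1-y)f(x+y)\,dy
\]
to get $\bar f=\gamma(\Pi F-F)$. Differentiating twice gives \eqref{ode}. The same computation with $f(y)=1$, $|y|$ and $e^{-y}$ gives the claims on $\phi$, since $\Q[|S_1|^3]<\infty$ and $\Q[e^{-S_1}]=m$. Under the last hypothesis, $\bar f(x)\ge f(x)\int_0^\infty e^{-y}\phi(y)\,dy$.
\end{proof}

\section{Decomposition at the first generation}\label{s:dec}

\subsection{The recursion}

We work under $\P$ and move the barrier instead of the starting point:
\[
Z(x):=\#\{u:V(v)\ge-x\text{ for all }v\in[\varnothing,u]\},\qquad x\in\R .
\]
This is nondecreasing in $x$, vanishes for $x<0$, and has the law of $Z$ under $\P_x$. Let $Z_u(\cdot)$ be the same process for the subtree rooted at $u$, with positions measured from $V(u)$. For $x\ge0$,
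\begin{equation}\label{rec}
Z(x)=1+\sum_{|u|=1}z_u,\qquad z_u:=Z_u(x+V(u)),
\end{equation}
and the $z_u$ are independent given the first generation.

\begin{lemma}\label{mean}
The function $e^{-x}\E[Z(x)]$ is bounded, and tends to $c_0:=\E[Z]/\mu_-$ as $x\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{mto} and \eqref{green} with $\theta=1$,
\[
e^{-x}\E[Z(x)]=\int_{[0,\infty)}e^{-z}\,U_+^{(1)}(dz)\cdot\int_{[0,x]}e^{-(x-y)}\,U_-^{(1)}(dy).
\]
The first factor is finite, and taking $x=0$ shows that it equals $\E[Z]$. The second is bounded and tends to $1/\mu_-$ by the key renewal theorem.
\end{proof}

Let $F$ be convex and nondecreasing on $[0,\infty)$, with $F(0)=0$. Define its \emph{defect}
\begin{equation}\label{defect}
d_F(x):=\E\Big[F(Z(x))-\sum_{|u|=1}F(z_u)\Big],\qquad x\ge0 .
\end{equation}
The integrand is nonnegative because $F$ is superadditive. Write the same integrand at each living particle and add up over the finite set $\zz$. The sum telescopes to $F(Z)$, so the branching property gives
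\begin{equation}\label{tele}
\E[F(Z(x))]=\E_x\Big[\sum_{u\in\zz}d_F(V(u))\Big].
\end{equation}

\subsection{Three estimates}

Recall $a$ from \eqref{a}. Let $Z^*(x):=\max(1,\max_{|u|=1}z_u)$ be the largest term in \eqref{rec}, and put
\[
D_q(x):=\E\big[Z(x)^{q-1}\big(Z(x)-Z^*(x)\big)\big].
\]
The next three lemmas are proved in Section \ref{s:tech}.

\begin{lemma}\label{rest}
Let $r>0$, $\beta:=\min(r,1)$ and $1<q\le\min(r+\beta,\beta p)$. If $\|Z(x)\|_r/a(x)$ is bounded on $[0,\infty)$, then so is $D_q(x)/a(x)^q$.
\end{lemma}

\begin{lemma}\label{moments}
For every $r\in(0,\kappa)$, the ratio $\|Z(x)\|_r/a(x)$ is bounded on $[0,\infty)$.
\end{lemma}

\begin{lemma}\label{ratio}
For every $y\in\R$, we have $\big(Z(x+y)-e^yZ(x)\big)/a(x)\to0$ in probability as $x\to\infty$.
\end{lemma}

As $r\uparrow\kappa$, the bound $\min(r+\beta,\beta p)$ tends to $\min(\kappa+1,p)>\kappa$. So Lemmas \ref{rest} and \ref{moments} provide some $q>\kappa$ such that
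\begin{equation}\label{gain}
D_q(x)\le C\,a(x)^q,\qquad x\ge0 .
\end{equation}

\subsection{The source term}

Define $L=L(n)\ge0$ by $a(L)=n$. For $t\ge1$ take $F(z)=(z/n-t)_+$ and set
\[
v_{n,t}(x):=e^{\kappa(L-x)}\,\E[F(Z(x))],\qquad h_{n,t}(x):=e^{\kappa(L-x)}d_F(x),\qquad x\ge0 .
\]
Both functions are taken to be zero for $x<0$. By \eqref{defect} and \eqref{mto},
\begin{equation}\label{poisson}
v_{n,t}=\Pi v_{n,t}+h_{n,t}\qquad\text{on }[0,\infty).
\end{equation}
The tail of $Z$ enters through
\begin{equation}\label{diff}
v_{n,1}(x)-v_{n,t}(x)=e^{\kappa(L-x)}\int_1^t\P(Z(x)>sn)\,ds .
\end{equation}
Let $(B(n),c)$ stand for $(n(\log n)^2,c_{\rm crit})$ or $(n^\kappa,c_{\rm sub})$, according to the case. To prove Theorem \ref{main} it suffices to show that, for all $t>1$ and $x\ge0$,
\begin{equation}\label{goal}
B(n)\int_1^t\P(Z(x)>sn)\,ds\longrightarrow c\,R(x)e^{\kappa x}\int_1^ts^{-\kappa}\,ds .
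\end{equation}
Indeed, the integral on the left lies between $(t-1)\P(Z(x)>tn)$ and $(t-1)\P(Z(x)>n)$, and $B(tn)/B(n)\to t^\kappa$. One then lets $t\downarrow1$.

By Lemma \ref{moments}, the variables $Z(L)/n$ are tight. It is therefore enough to prove \eqref{goal} along any sequence $n\to\infty$ on which
\begin{equation}\label{subseq}
Z(L)/n\text{ converges in law to some finite variable }W .
\end{equation}
We fix such a sequence until the end of Section \ref{s:sub}. Let $(W_u)$ be independent copies of $W$, independent of the branching random walk. Put $X_u:=e^{V(u)}W_u$ and
\[
h(y):=e^{-\kappa y}\,\E\Big[\Big(e^y\sum_{|u|=1}X_u-1\Big)_+-\sum_{|u|=1}(e^yX_u-1)_+\Big],\qquad K:=\int_\R h(y)\,dy .
\]

\begin{proposition}\label{source}
Fix $t\ge1$. There are $C,\varepsilon>0$ such that:
\begin{itemize}
\item[(i)] $0\le h_{n,t}(x)\le Ce^{-\varepsilon|x-L|}$ for all $n$ and $x$;
\item[(ii)] $h$ is continuous, $K<\infty$, and $h_{n,t}(L+y)\to t^{1-\kappa}h(y-\log t)$ locally uniformly in $y$;
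\item[(iii)] for all $x\ge0$, $v_{n,t}(x)\le CR(x)$ and $v_{n,t}(x)\to t^{1-\kappa}KR(x)/\mu_+$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The integrand in \eqref{defect} equals
\begin{equation}\label{integrand}
\frac1n+\sum_{|u|=1}\min\Big(\frac{z_u}n,t\Big)-\min\Big(\frac1n+\sum_{|u|=1}\frac{z_u}n,\,t\Big)\le1+t\nu .
\end{equation}
This proves (i) for $x\ge L$. Since $F(1)=0$, the integrand is also at most
\[
F(Z(x))-F(Z^*(x))\le n^{-1}\big(Z(x)-Z^*(x)\big)1_{\{Z(x)>n\}} .
\]
Hence \eqref{gain} gives, for $0\le x\le L$,
\[
d_F(x)\le n^{-q}D_q(x)\le C\big(a(x)/a(L)\big)^q\le C(1+L-x)^qe^{-q(L-x)} .
\]
As $q>\kappa$, (i) follows.

(ii) By Lemma \ref{ratio} and \eqref{subseq}, $Z(L+y)/n$ converges in law to $e^yW$ for every $y$. Since $Z(\cdot)$ is monotone, so does $Z(L+y_n)/n$ whenever $y_n\to y$. Take $x=L+y_n$ in \eqref{rec}. Given the first generation, the finite vector $(z_u/n)_{|u|=1}$ then converges in law to $(e^yX_u)_{|u|=1}$. Dominated convergence in \eqref{integrand} gives
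\[
d_F(L+y_n)\longrightarrow\E\Big[\Big(e^y\sum_{|u|=1}X_u-t\Big)_+-\sum_{|u|=1}(e^yX_u-t)_+\Big]=e^{\kappa y}\,t^{1-\kappa}h(y-\log t).
\]
As $y_n\to y$ was arbitrary, the convergence is locally uniform and the limit is continuous. By (i), $K<\infty$. For later use, note that the choice $y_n=0$ in \eqref{rec} also shows that
\begin{equation}\label{fixed}
W\overset{\rm law}{=}\sum_{|u|=1}e^{V(u)}W_u .
\end{equation}

(iii) By \eqref{tele}, \eqref{mto} and \eqref{green},
\[
v_{n,t}(x)=\int_{[0,x]}U_-(dy)\int_{[0,\infty)}U_+(dz)\,h_{n,t}(x-y+z).
\]
By (i), the inner integral is bounded uniformly in $n$, $x$ and $y$. By Blackwell's renewal theorem, the image of $U_+$ under $z\mapsto x-y+z-L$ converges vaguely to $\mu_+^{-1}$ times Lebesgue measure. With (i) and (ii), the inner integral thus tends to $t^{1-\kappa}K/\mu_+$. Since $U_-([0,x])=R(x)$, this proves (iii).
\end{proof}

\section{Proof of Theorem \ref{main}: The critical case}\label{s:crit}

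Here $\kappa=1$ and $e^L=n(1+L)$. Fix $t>1$ and write $v_n:=v_{n,1}-v_{n,t}$ and $h_n:=h_{n,1}-h_{n,t}$. We have $Le^L\sim n(\log n)^2$ and $c_0\mu_-=\E[Z]$. By \eqref{diff}, the claim \eqref{goal} therefore reads
\begin{equation}\label{goalcrit}
L\,v_n(x)\longrightarrow c_0\,\mu_-R(x)\log t .
\end{equation}
Formula \eqref{diff} also shows that $e^xv_n(x)$ is nonnegative and nondecreasing on $\R$.

\medskip\noindent\emph{Step 1: the value of $K$.}
Let $s\ge1$. By Lemma \ref{mean}, for fixed $n$ the function $v_{n,s}$ is bounded and tends to $c_0e^L/n=c_0(1+L)$ at $+\infty$. The same then holds for $\bar v_{n,s}$. By \eqref{ode} and \eqref{poisson}, $\bar v_{n,s}''=-\gamma h_{n,s}$ almost everywhere on $[0,\infty)$. Therefore
\begin{equation}\label{solution}
\bar v_{n,s}(b)=c_0(1+L)-\gamma\int_b^\infty(y-b)\,h_{n,s}(y)\,dy,\qquad b\ge0,
\end{equation}
because the difference of the two sides is affine and vanishes at infinity. On the other hand, Proposition \ref{source}(iii) and dominated convergence give
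\begin{equation}\label{atzero}
\bar v_{n,s}(0)\longrightarrow\frac K{\mu_+}\int_0^\infty R(y)\phi(y)\,dy,
\end{equation}
which is finite and does not depend on $s$. Take $b=0$ and $s=1$ in \eqref{solution}, and divide by $L$. Since $L^{-1}\int y\,h_{n,1}(y)\,dy\to K$ by Proposition \ref{source}(i) and (ii), we obtain
\[
\gamma K=c_0 .
\]

\medskip\noindent\emph{Step 2: $\bar v_n$ is nearly linear.}
Consider the affine function $\ell_n(b):=\gamma\int_0^\infty(b-y)h_n(y)\,dy$. By \eqref{solution} and Proposition \ref{source}(i),
\[
|\bar v_n(b)-\ell_n(b)|=\gamma\,\Big|\int_0^b(b-y)h_n(y)\,dy\Big|\le Ce^{-\varepsilon(L-b)},\qquad0\le b\le L .
\]
By \eqref{atzero}, $\ell_n(0)=\bar v_n(0)\to0$. By Proposition \ref{source}(i) and (ii),
\[
\ell_n(L)\longrightarrow\gamma\int_\R y\,\big(h(y-\log t)-h(y)\big)\,dy=\gamma K\log t=c_0\log t .
\]
Hence, uniformly in $b\in[0,L]$,
\begin{equation}\label{linear}
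\bar v_n(b)=\frac bL\,c_0\log t+o(1)+O\big(e^{-\varepsilon(L-b)}\big).
\end{equation}
In particular the $v_n$ are uniformly bounded on $\R$. Indeed, $v_n\le C\bar v_n$ on $[0,L]$ by Lemma \ref{smooth}, and $v_n\le t-1$ on $[L,\infty)$ by \eqref{diff}.

\medskip\noindent\emph{Step 3: removing the smoothing.}
Take any $b_n\in[L/3,2L/3]$. The functions $y\mapsto v_n(b_n+y)$ are uniformly bounded, and become nondecreasing when multiplied by $e^y$. By Helly's theorem, every subsequence has a further subsequence along which they converge at every point, to $g$ say. By \eqref{poisson} and Proposition \ref{source}(i), $g=\Pi g$ on $\R$. So $g$ is constant almost everywhere by the Choquet--Deny theorem, and then everywhere because $e^yg(y)$ is monotone. Consequently $\bar v_n(b_n)-v_n(b_n)\to\bar g(0)-g(0)=0$. With \eqref{linear}, this proves that
\begin{equation}\label{bulk}
L\,v_n(b)=\big(c_0\log t+o(1)\big)\,b\qquad\text{uniformly in }b\in[L/3,2L/3].
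\end{equation}

\medskip\noindent\emph{Step 4: back to a fixed starting point.}
We finish with a standard optional stopping argument (compare \cite[Section 4]{AM}). Fix $x\ge0$, let $L>3x$, and let $T$ be the exit time of $S$ from $[0,L/3]$. By \eqref{green}, $\Q_x[T]\le R(x)U_+([0,L/3])=O(L)$. Since $v_n$ is bounded and vanishes on $(-\infty,0)$, \eqref{poisson} gives
\begin{equation}\label{stop}
L\,v_n(x)=\Q_x\big[L\,v_n(S_T);\,S_T>L/3\big]+L\,\Q_x\Big[\sum_{j<T}h_n(S_j)\Big].
\end{equation}
The last term is $O(L^2e^{-2\varepsilon L/3})=o(1)$.

On the event $\{S_T>2L/3\}$ we have $Lv_n(S_T)\le CS_T$, and the last step exceeds both $L/3$ and $S_T/2$. Summing over the values of $T$, we find
\[
\Q_x[S_T;\,S_T>2L/3]\le2\,\Q_x[T]\;\Q[S_1;\,S_1>L/3]\longrightarrow0 .
\]
Thus \eqref{bulk} and \eqref{stop} yield
\[
L\,v_n(x)=\big(c_0\log t+o(1)\big)\,\Q_x[S_T;\,S_T>L/3]+o(1).
\]
Finally $\Q_x[S_T]=x$ by Wald's identity, so that
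\[
\Q_x[S_T;\,S_T>L/3]=x-\Q_x[S_\tau;\,\tau=T]\longrightarrow x-\Q_x[S_\tau]=\mu_-R(x).
\]
The last equality is Wald's identity for the descending ladder heights, since the number of them needed to exceed $x$ has mean $R(x)$. This proves \eqref{goalcrit}, and hence Theorem \ref{main}(i). \qed

\section{Proof of Theorem \ref{main}: The subcritical case}\label{s:sub}

Here $e^L=n$. By \eqref{diff} and Proposition \ref{source}(iii), \eqref{goal} holds along our sequence with $c=(\kappa-1)K/\mu_+$. It remains to check that $K$ is positive and does not depend on the sequence.

Fix $1<r<\min(2,\kappa)$, so that $\psi(r)<0$. Lemmas \ref{mean} and \ref{moments} give $\E[W^r]<\infty$ and $\E[W]=c_0$. Let $M_\infty$ be the limit of the nonnegative martingale $M_j:=\sum_{|u|=j}e^{V(u)}$. Iterating \eqref{fixed}, we get
\[
W\overset{\rm law}{=}c_0M_j+\sum_{|u|=j}e^{V(u)}(W_u-c_0).
\]
For independent centered variables $Y_i$ and $1\le r\le2$, one has $\E|\sum Y_i|^r\le2\sum\E|Y_i|^r$ \cite{BE}. Applied conditionally on the positions, this bounds the $r$th absolute moment of the last sum by $2e^{j\psi(r)}\E|W-c_0|^r$, which tends to $0$. So $W$ has the law of $c_0M_\infty$, whatever the sequence.

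For $w\ge0$ we have $\int_\R e^{-\kappa y}(e^yw-1)_+\,dy=w^\kappa/(\kappa(\kappa-1))$. Tonelli's theorem then gives
\begin{equation}\label{csub}
c_{\rm sub}:=\frac{(\kappa-1)K}{\mu_+}=\frac{c_0^\kappa}{\kappa\mu_+}\,\E\Big[\Big(\sum_{|u|=1}e^{V(u)}M_\infty^{(u)}\Big)^\kappa-\sum_{|u|=1}\big(e^{V(u)}M_\infty^{(u)}\big)^\kappa\Big],
\end{equation}
where the $M_\infty^{(u)}$ are independent copies of $M_\infty$, independent of the first generation. This is finite because $K<\infty$. Since $\kappa>1$, the integrand is nonnegative, and it is positive as soon as two of the terms are nonzero. That event has positive probability, because $m>1$ and $\E[W]>0$. Theorem \ref{main}(ii) is proved. \qed

\begin{remark}
By \eqref{explore} and \eqref{mto}, $(m-1)\E[Z]=\Q^{(1)}[e^{-S_\tau}]-1$. In the subcritical case, Wald's identity and duality give $\mu_+=\psi'(\kappa)/\Q(\tau=\infty)$. So our constants are those of \cite[Theorem 2 and Lemmas 1, 2]{AHZ}. The additional moment assumed there to identify $c_{\rm sub}$ is unnecessary.
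\end{remark}

\section{Proofs of the technical lemmas}\label{s:tech}

\subsection{Proof of Lemma \ref{rest}}

List the terms of \eqref{rec} as $z_0=1,z_1,\dots,z_\nu$, with sum $s=Z(x)$. After one largest term is set aside, every remaining $z_i$ satisfies $s\le2(s-z_i)$. Also $z_is^{q-1}\le z_i^\beta s^{q-\beta}$. Hence
\begin{equation}\label{elementary}
s^{q-1}\big(s-Z^*(x)\big)\le2^q\sum_{i=0}^\nu z_i^\beta\,(s-z_i)^{q-\beta}.
\end{equation}
Condition on the first generation, and take norms under the conditional law. We have $a\ge1$, and $a(x+y)\le a(x)e^{y_+}$ whenever $x,x+y\ge0$. Since $\|\cdot\|_r^\beta$ is subadditive, the hypothesis gives
\[
\|s\|_r^\beta\le\sum_{i=0}^\nu\|z_i\|_r^\beta\le C\,a(x)^\beta\Lambda .
\]
The variables $z_i$ and $s-z_i$ are independent, and both exponents $\beta$ and $q-\beta$ lie in $(0,r]$. By Jensen's inequality, the conditional expectation of the right side of \eqref{elementary} is at most
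\[
2^q\,\|s\|_r^{q-\beta}\sum_{i=0}^\nu\|z_i\|_r^\beta\le C\,a(x)^q\Lambda^{q/\beta}.
\]
As $q/\beta\le p$, the lemma follows from \eqref{moment}. \qed

\subsection{Proof of Lemma \ref{moments}}

\emph{Subcritical case.} Lemma \ref{mean} covers $r\le1$. Suppose that the claim holds for some $r\ge1$, and let $q\in(1,\kappa)$ satisfy $q\le r+1$. For $F(z)=z^q$, Lemma \ref{rest} gives
\[
d_F(x)\le1+\E\big[Z(x)^q-Z^*(x)^q\big]\le1+qD_q(x)\le Ce^{qx}.
\]
By \eqref{tele}, $\E[Z(x)^q]\le Ce^{qx}\sum_{j\ge0}e^{j\psi(q)}$, and the series converges because $\psi(q)<0$. Finitely many such steps reach any exponent below $\kappa$.

\medskip\noindent\emph{Critical case.} For $n\ge1$ let $w(y):=e^{-y}\E[\min(Z(y),n)]$. Then $w(y)\le\min(C,ne^{-y})$ by Lemma \ref{mean}. Since $\min(\cdot,n)$ is subadditive, \eqref{rec} and \eqref{mto} give $w(y)\le e^{-y}+\Pi w(y)$ for $y\ge0$. By Lemma \ref{smooth}, the function $\bar w(y)+\gamma e^{-y}$ is therefore convex on $[0,\infty)$, and it is at most $C\min(1,ne^{-y})$ there. Comparing it with its chord over $[0,b]$, we obtain
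\[
w(x)\le C\bar w(x)\le C\Big(\frac{b-x}b+ne^{-b}\Big),\qquad0\le x<b .
\]
Given $x\ge0$ and $\lambda\ge1$, choose $n=\lambda a(x)$ and $b=x+1+\log\lambda$. Then $w(x)\le C(1+\log\lambda)/(1+x)$, and
\[
\P\big(Z(x)>\lambda a(x)\big)\le\frac{e^xw(x)}n\le C\,\frac{1+\log\lambda}\lambda .
\]
This bounds the moments of $Z(x)/a(x)$ of every order $r<1$, uniformly in $x$. \qed

\subsection{Proof of Lemma \ref{ratio}}

This is a weak form of Nerman's ratio theorem \cite{Nerman}, and we prove it directly. Exchanging the roles of $x$ and $x+y$, we may assume that $y\ge0$. Put $Y(z):=Z(z+y)-e^yZ(z)$, and define $Y_u$ from $Z_u$ in the same way. For $0\le b\le x$, cutting the tree at $\cL[b-x]$ gives
\begin{equation}\label{cut}
Y(x)=(1-e^y)\,Z(x-b)+\sum_{u\in\cL[b-x]}Y_u\big(x+V(u)\big).
\end{equation}
Given the walk stopped at $\cL[b-x]$, the $Y_u$ are independent copies of $Y$, evaluated at points below $b$.

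By Lemma \ref{mean}, $\eta(b):=\sup_{z\le b}|\E[Y(z)]|=o(e^b)$ as $b\to\infty$. For $z\le b$, $|Y(z)|$ is dominated by the integrable variable $e^yZ(b+y)$. So there is a constant $A_b$ with $\E[|Y(z)|;\,|Y(z)|>A_b]\le1$ for all $z\le b$. Consider a sum of $j$ independent variables of this kind. Truncating them at $A_b$, and bounding the variance of the truncated sum by $jA_b^2$, shows that its $L^1$ norm is at most
\begin{equation}\label{lln}
(\eta(b)+2)\,j+A_b\sqrt j .
\end{equation}

Let $\delta>0$. In \eqref{explore}, $\sup_j(\nu_1+\dots+\nu_j)/j$ is almost surely finite, with a law that does not depend on the starting point. Together with Lemma \ref{moments}, this provides $\lambda$ such that the event
\[
G:=\big\{Z(x-b)+\#\cL[b-x]\le\lambda\,a(x-b)\big\}
\]
has probability at least $1-\delta$ for all $0\le b\le x$. This event is determined by the stopped walk. By \eqref{cut} and \eqref{lln},
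\[
\E\big[|Y(x)|;\,G\big]\le\big(e^y+\eta(b)+2\big)\lambda\,a(x-b)+A_b\sqrt{\lambda\,a(x-b)} .
\]
Since $a(x-b)/a(x)\to e^{-b}$, Markov's inequality gives
\[
\limsup_{x\to\infty}\P\big(|Y(x)|>\delta a(x)\big)\le\delta+\delta^{-1}\lambda\big(e^y+\eta(b)+2\big)e^{-b}.
\]
Let $b\to\infty$, and then $\delta\to0$. \qed

\section{Notation}

\begin{tabular}{ll}
$Z(x)$, $Z^*(x)$ & total progeny with the barrier at $-x$; largest term in \eqref{rec}\\
$a(x)$, $L$ & the scale \eqref{a}; the solution of $a(L)=n$\\
$c_0$ & limit of $e^{-x}\E[Z(x)]$\\
$\Pi$, $\tau$ & transition operator of $S$; first entrance time into $(-\infty,0)$\\
$U_\pm$, $\mu_\pm$ & renewal measures and means of the ladder heights\\
$\bar f$, $\gamma$ & the smoothing of Lemma \ref{smooth}; the constant $2/\Q[S_1^2]$\\
$v_{n,t}$, $h_{n,t}$ & solution and source in \eqref{poisson}\\
$h$, $K$ & limiting source and its integral
\end{tabular}

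\end{document}
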